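\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ssigma}{\boldsymbol{\sigma}}
\newcommand{\oomega}{\boldsymbol{\omega}}
\newcommand{\OOmega}{\boldsymbol{\Omega}}
\newcommand{\rrho}{\hat{\rho}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}(K)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{propos}{Proposition}

\begin{document}

\begin{center}{\Large\textbf{Steering Gaussian states with arbitrary measurements}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Under Gaussian measurements, nonclassical steering and EPR steering coincide for two-mode squeezed thermal states (TMST), and both require more than entanglement. We study the two notions when all measurements are allowed. A two-mode Gaussian state with covariance matrix $\ssigma$ and correlation block $\mathbf C$ is known to be entangled if and only if $-\det\mathbf C>\det(\ssigma+\frac i2\OOmega)$. We prove that it is EPR-steerable in both directions whenever this inequality holds with a universal factor on the right, for which we obtain the unoptimized value $10^{24}$. Hence the thermal noise that steering tolerates in a channel of transmissivity $\tau\to0$ is of order $\tau$, as it is for entanglement. Steering at arbitrarily high loss had been established for pure loss only. The proof also shows that a single copy of such a state, even of full rank, can be filtered arbitrarily close to a maximally entangled state of any dimension. For nonclassical steering we find the exact criterion and the largest attainable nonclassical depth, for any number of modes. For a TMST this criterion is entanglement itself.
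}

\tableofcontents

\section{Introduction}

Einstein, Podolsky and Rosen \cite{EPR} noticed that, by choosing how to measure one half of an entangled pair, one selects the ensemble of states in which the other half is left. Schr\"odinger called this \emph{steering} \cite{schr35}. For mixed states, Wiseman, Jones and Doherty \cite{wise07} defined it as the impossibility of explaining the conditional states by one pre-existing ensemble, and we refer to their notion as \emph{EPR steering}. They also characterized it for Gaussian states probed by Gaussian measurements.

Frigerio, Olivares and Paris \cite{FOP} asked instead when a Gaussian measurement on one mode can leave another mode in a state that is nonclassical according to the Glauber P-function. They found necessary and sufficient conditions for this \emph{nonclassical steering} with two-mode Gaussian states. For two-mode squeezed thermal states (TMSTs), they showed that it coincides with Gaussian EPR steering, that it is strictly stronger than entanglement, and that it disappears before entanglement in a thermal environment.

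The restriction to Gaussian measurements matters. For instance, a party whose mode has lost more than half of its photons can never steer with them. Specific non-Gaussian measurements overcome this limit \cite{woll16,ji16,xiang17}, although the number of settings must diverge with the loss \cite{lami19,mehb24}. Bounds for a fixed number of arbitrary settings were recently extended to networks \cite{chak26}. The strongest result at high loss that we know of is due to Mehboudi, Rezaeinia and Rahimi-Keshari \cite{mehb24}, who proved that steering survives any amount of \emph{pure} loss. Their argument uses unambiguous state discrimination, and so relies on outcomes of probability exactly zero. It gives no estimate of the tolerable thermal noise, and does not say whether steering keeps pace with entanglement as the loss grows.

In this article we show that it does. Our main result, Theorem~\ref{thm:general}, is that Simon's entanglement criterion, strengthened by a universal constant factor, guarantees EPR steering in both directions. The factor is independent of loss, squeezing and energy. It is also very large, so the theorem determines how the steering threshold scales and is not an experimental proposal. No such statement holds for Gaussian measurements, or for a bounded number of settings, whatever the factor. We also solve the nonclassical steering problem of Ref.~\cite{FOP} exactly for arbitrary measurements and any number of modes. This second result is much simpler, and adapts an argument developed for Wigner negativity \cite{wpt20,wals23}.

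Section~\ref{sec:general} fixes the notation. Section~\ref{sec:TMST} treats TMSTs and contains the main construction. Section~\ref{sec:noisy} applies the results to a twin-beam state (TWB) in a thermal channel. Section~\ref{sec:generic} extends them to generic Gaussian states. Three elementary estimates are proved in Appendix~\ref{apx}.

\section{Gaussian states and steering}\label{sec:general}

\subsection{Covariance matrices and invariants}

We follow the conventions of Ref.~\cite{FOP}. The vacuum has covariance matrix (CM) $\Id/2$. A Gaussian state $\rrho_{AB}$ of Alice's and Bob's modes has CM
\begin{equation}
\ssigma=\begin{pmatrix}\mathbf A&\mathbf C\\ \mathbf C^T&\mathbf B\end{pmatrix},\qquad
\ssigma+\frac i2\OOmega\ge0,\qquad
\OOmega=\bigoplus\oomega,\quad \oomega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where the inequality expresses the uncertainty relations (UR). First moments play no role and are set to zero. For two modes we use the local symplectic invariants $I_1=\det\mathbf A$, $I_2=\det\mathbf B$, $I_3=\det\mathbf C$, $I_4=\det\ssigma$, and
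\begin{equation}
\Delta:=\det\Big(\ssigma+\frac i2\OOmega\Big)=I_4-\frac{I_1+I_2+2I_3}{4}+\frac1{16}\ \ge\ 0 .
\end{equation}
Partial transposition changes the sign of $I_3$, and Simon's criterion \cite{simon00} reads
\begin{equation}\label{eq:simon}
\rrho_{AB}\text{ is entangled}\quad\Longleftrightarrow\quad -I_3>\Delta .
\end{equation}

\subsection{Two notions of steering}

A state is \emph{classical} if it is a mixture of coherent states. Its \emph{nonclassical depth} $\mathfrak T$ \cite{lee91} is the least $t\ge0$ such that a random Gaussian displacement of covariance $t\,\Id$ makes it classical. An outcome of Bob's measurement with effect $0\le\hat E\le\Id$ leaves Alice with the unnormalized state $\Tr_B[\rrho_{AB}(\Id\otimes\hat E)]$.

\begin{defn}
A state is \emph{nonclassically steerable} from $B$ to $A$ if some effect of nonzero probability yields a nonclassical conditional state.
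\end{defn}

For Gaussian measurements and two-mode states in canonical form, this is the weak nonclassical steering of Ref.~\cite{FOP}.

\begin{defn}
A state is \emph{EPR-steerable} from $B$ to $A$ if there are measurements $\{\hat E_{o|x}\}_o$ whose conditional states have no local hidden state (LHS) model
\begin{equation}\label{eq:LHS}
\Tr_B[\rrho_{AB}(\Id\otimes\hat E_{o|x})]=\int \mathrm dP(\vartheta)\ \Pr(o|x,\vartheta)\,\rrho_\vartheta ,
\end{equation}
where the probability measure $P$ and the states $\rrho_\vartheta$ do not depend on the setting $x$.
\end{defn}

Gaussian measurements reveal EPR steering from $B$ to $A$ if and only if $\ssigma+\frac i2\OOmega_A\oplus0_B$ is not positive semidefinite \cite{wise07}.

\section{Steering with TMST states}\label{sec:TMST}

\subsection{Arbitrary measurements and conditional states}

A TMST has $\mathbf A=a\Id_2$, $\mathbf B=b\Id_2$ and $\mathbf C=c\,\sigma_z$, with $\sigma_z=\mathrm{diag}(1,-1)$. We take $c>0$ and define
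\begin{equation}
\begin{gathered}
\mathcal D=(a+\tfrac12)(b+\tfrac12)-c^2,\qquad z=\frac c{\mathcal D},\\
u=\frac{(a-\frac12)(b+\frac12)-c^2}{\mathcal D},\qquad
v=\frac{(a+\frac12)(b-\frac12)-c^2}{\mathcal D}.
\end{gathered}
\end{equation}
The UR give $u,v\ge0$, and expanding the determinants gives
\begin{equation}\label{eq:invar}
-I_3=\mathcal D^2z^2,\qquad \Delta=\mathcal D^2uv .
\end{equation}
The Husimi function is the Gaussian with CM $\ssigma+\Id/2$, that is,
\[
\langle\alpha,\beta|\rrho_{AB}|\alpha,\beta\rangle=\mathcal D^{-1}\exp\big[-(1-u)|\alpha|^2-(1-v)|\beta|^2+2z\,\mathrm{Re}(\alpha\beta)\big].
\]
Its integrability implies $z<1$. Since it determines the state, we have
\begin{equation}\label{eq:decomp}
\rrho_{AB}=\frac1{\mathcal D}\sum_{k,l\ge0}|\Xi_{kl}\rangle\langle\Xi_{kl}|,\qquad
|\Xi_{kl}\rangle=\sqrt{u^kv^l}\;e^{z\hat a^\dagger\hat b^\dagger}|k,l\rangle ,
\end{equation}
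with the convention $0^0=1$.

Fix a scale $\lambda>0$. We represent a vector $\psi$ of Alice and a vector $\phi$ of Bob by the entire functions
\begin{equation}
g_\psi(\zeta)=\sum_j\frac{\langle j|\psi\rangle}{\sqrt{j!}}\Big(\frac\zeta\lambda\Big)^j,\qquad
f_\phi(\zeta)=\sum_j\frac{\langle\phi|j\rangle}{\sqrt{j!}}\Big(\frac{z\zeta}\lambda\Big)^j .
\end{equation}
On Alice's side $\hat a^\dagger$ acts as multiplication by $\zeta/\lambda$, while $f_\phi(\zeta)=\langle\phi|e^{z\zeta\hat b^\dagger/\lambda}|0\rangle$. Therefore Alice's vector $\langle\phi|\Xi_{kl}\rangle$ is represented by $T_{kl}f_\phi$, where
\begin{equation}\label{eq:T}
T_{kl}=\frac{p^kq^l}{\sqrt{k!\,l!}}\ \zeta^k\partial_\zeta^{\,l},\qquad p=\frac{\sqrt u}\lambda,\qquad q=\frac{\lambda\sqrt v}z .
\end{equation}
If $\hat F$ is a bounded observable of Alice, and $F(g_\psi)=\langle\psi|\hat F|\psi\rangle$ is its Hermitian form, then
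\begin{equation}\label{eq:cond}
\Tr\big[\rrho_{AB}(\hat F\otimes|\phi\rangle\langle\phi|)\big]=\frac1{\mathcal D}\sum_{k,l}F(T_{kl}f_\phi).
\end{equation}

Let $\Pol_n$ be the space of polynomials of degree less than $n$. For any entire function $g$, set
\[
\|g\|_n:=\max_{|\zeta|\le\sqrt n}|g(\zeta)| .
\]
These norms are related to the Hilbert space norms by
\begin{equation}\label{eq:norms}
\|g_\psi\|_n\le e^{n/(2\lambda^2)}\|\psi\|,\qquad
\|\phi\|\le\max\{1,\lambda/z\}^n\,\|f_\phi\|_n\quad\text{if }f_\phi\in\Pol_n .
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second follows from $j!\le n^j$ for $j<n$ and Parseval's identity on $|\zeta|=\sqrt n$.

\subsection{Nonclassical steering and entanglement}

With Gaussian measurements, a TMST is nonclassically steerable from $B$ to $A$ if and only if $c^2>(a-\frac12)b$ \cite{FOP}. Entanglement requires only $c^2>(a-\frac12)(b-\frac12)$. Photon counting closes this gap. The following is a counterpart for states of the equivalence between nonclassicality breaking and entanglement breaking for Gaussian channels \cite{ivan13}.

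\begin{propos}\label{prop:NS}
A TMST is nonclassically steerable, in either direction, if and only if it is entangled. Detecting a single photon suffices.
\end{propos}
\begin{proof}
A separable TMST has $\ssigma\ge\Id/2$. It is then a mixture of products of coherent states, and all its conditional states are classical.

For an entangled TMST, Eqs.~(\ref{eq:simon}) and (\ref{eq:invar}) give $z^2>uv$. By Eq.~(\ref{eq:decomp}), the effect $|1\rangle\langle1|$ leaves Alice in a state proportional to $(v+z^2\partial_u)u^{\hat a^\dagger\hat a}$. If $u=0$, this is a mixture of $|0\rangle$ and $|1\rangle$ other than the vacuum, which is nonclassical. If $u>0$, its P-function is proportional to
\[
\big(uv-z^2+z^2|\alpha|^2/u\big)\,e^{-(1/u-1)|\alpha|^2},
\]
which is negative at the origin.
\end{proof}

It is natural to ask whether EPR steering follows nonclassical steering down to the entanglement threshold. We will show that it does up to a constant factor. For the rest of this section we assume
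\begin{equation}\label{eq:hyp}
-I_3>\kappa_0\,\Delta,\qquad\kappa_0:=10^{24}.
\end{equation}
By Eq.~(\ref{eq:invar}) this means $z>10^{12}\sqrt{uv}$. We can therefore fix $\lambda$, once and for all, so that
\begin{equation}\label{eq:pq}
p\le10^{-6},\qquad q\le10^{-6}.
\end{equation}
The state may still be arbitrarily weakly entangled, because $z$ may be arbitrarily small.

\subsection{A noiseless register inside a noisy mode}

We regard the operators $T_{kl}$ as errors acting on Bob's function. As in binomial codes \cite{mich16}, we treat all errors up to a given order exactly. We will not correct them, however. We will split the mode into a smaller mode, which suffers the same errors, and a register, which suffers almost none. The tool is Hermite interpolation.

Given an integer $K$, consider the four nodes $s_\mu=i^\mu\,\frac23\sqrt{12K}$, with $\mu=1,\dots,4$. Define two families of linear maps:
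\begin{itemize}
\item For $f\in\Pol_K$, the \emph{encoding} $U_\mu f$ is the unique element of $\Pol_{12K}$ such that $U_\mu f-\delta_{\mu\nu}f$ has a zero of order at least $3K$ at $s_\nu$, for each $\nu$.
\item For entire $g$, the \emph{decoding} $V_\nu g$ is the Taylor polynomial of $g$ at $s_\nu$ of degree less than $2K$.
\end{itemize}

\begin{propos}\label{prop:step}
For all sufficiently large $K$, all $f\in\Pol_K$ and all entire $g$,
\begin{gather}
\|U_\mu f\|_{12K}\le2520^K\|f\|_K,\qquad\|V_\nu g\|_K\le8.3^K\|g\|_{12K},\label{eq:UV}\\
\sum_{k,l}\big\|V_\nu T_{kl}U_\mu f-\delta_{\mu\nu}T_{kl}f\big\|_K\le0.17^K\|f\|_K .\label{eq:step}
\end{gather}
\end{propos}
\begin{proof}
The bounds (\ref{eq:UV}) are proved in Appendix~\ref{apx}, together with
\begin{equation}\label{eq:tail}
\sum_{k+l>K}\|T_{kl}g\|_n\le(8.1\cdot10^{-6})^K\|g\|_n\qquad(g\in\Pol_n,\ n\le12K).
\end{equation}
Let $k+l\le K$. Then $T_{kl}(U_\mu f-\delta_{\mu\nu}f)$ has a zero of order at least $3K-l\ge2K$ at $s_\nu$, so $V_\nu$ annihilates it. Moreover $T_{kl}f\in\Pol_{2K}$, so $V_\nu T_{kl}f=T_{kl}f$. Hence these terms of (\ref{eq:step}) vanish.

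By (\ref{eq:UV}) and (\ref{eq:tail}), the other terms add up to at most $(G^K+1)(8.1\cdot10^{-6})^K\|f\|_K$, where $G=2520\cdot8.3=20916$. The claim follows because $8.1\cdot10^{-6}\,G<0.17$.
\end{proof}

Since the smaller mode sees the original errors, the construction can be concatenated.

\begin{propos}\label{prop:code}
Let $K$ be sufficiently large, $h\ge1$ and $n=12^hK$. There are linear maps $\mathbf U_\mu:\Pol_K\to\Pol_n$, and linear maps $\mathbf V_\nu$ from entire functions to polynomials, with $\mu,\nu=1,\dots,4^h$, such that
\begin{gather}
\|\mathbf U_\mu f\|_n\le3^n\|f\|_K,\qquad\|\mathbf V_\nu g\|_K\le3^n\|g\|_n,\label{eq:UVh}\\
\sum_{k,l}\big\|\mathbf V_\nu T_{kl}\mathbf U_\mu f-\delta_{\mu\nu}T_{kl}f\big\|_K\le2^{-K}\|f\|_K .\label{eq:code}
\end{gather}
\end{propos}
\begin{proof}
Let $U^{(j)},V^{(j)}$ be the maps of Proposition~\ref{prop:step} at size $K_j=12^jK$. Identify $\mu$ with a string $(\mu_0,\dots,\mu_{h-1})$ of digits from $1$ to $4$, and similarly for $\nu$. Put
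\[
U^{[j]}=U^{(j-1)}_{\mu_{j-1}}\cdots U^{(0)}_{\mu_0},\qquad V^{[j]}=V^{(0)}_{\nu_0}\cdots V^{(j-1)}_{\nu_{j-1}},
\]
with $U^{[0]}$ and $V^{[0]}$ the identity, and take $\mathbf U_\mu=U^{[h]}$ and $\mathbf V_\nu=V^{[h]}$. Since $K_0+\dots+K_{j-1}\le K_j/11$ and $G^{1/11}<2.5$, the bounds (\ref{eq:UV}) give (\ref{eq:UVh}). They also show that the product of the norms of $U^{[j]}$ and $V^{[j]}$ is at most $2.5^{K_j}$. Now
\[
V^{[j+1]}T_{kl}U^{[j+1]}-\delta_{\mu_j\nu_j}V^{[j]}T_{kl}U^{[j]}
=V^{[j]}\big(V^{(j)}_{\nu_j}T_{kl}U^{(j)}_{\mu_j}-\delta_{\mu_j\nu_j}T_{kl}\big)U^{[j]} .
\]
Telescoping and using (\ref{eq:step}), the left side of (\ref{eq:code}) is at most $\sum_{j\ge0}0.425^{K_j}\|f\|_K$. For large $K$ this is at most $2^{-K}\|f\|_K$.
\end{proof}

Each level multiplies the dimension of the register by $4$ and the photon number by $12$. The steering proof will rest on the inequality $4^2>12$.

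\subsection{Distillation from a single copy}

Define polynomials $f_\mu$, linear functionals $\eta_\nu$ and matrices $t_{kl}$ by
\begin{equation}\label{eq:inner}
f_\mu=\mathbf U_\mu1,\qquad\eta_\nu(g)=(\mathbf V_\nu g)(0),\qquad(t_{kl})_{\nu\mu}=\eta_\nu(T_{kl}f_\mu).
\end{equation}
Since $(T_{kl}1)(0)=\delta_{k0}\delta_{l0}$, Ineq.~(\ref{eq:code}) gives
\begin{equation}\label{eq:t}
\sum_{k,l}\big|(t_{kl})_{\nu\mu}-\delta_{k0}\delta_{l0}\delta_{\mu\nu}\big|\le2^{-K}.
\end{equation}

\begin{propos}\label{prop:distill}
For every $d$, one copy of a TMST obeying (\ref{eq:hyp}) can be turned by local filters, with nonzero probability, into a state arbitrarily close to the maximally entangled state of dimension $d$.
\end{propos}
\begin{proof}
Choose $4^h\ge d$ and keep $d$ values of the indices. Let $\phi_\mu$ be Bob's vector represented by $f_\mu$. The operators $\hat M_A\psi=\sum_\nu\eta_\nu(g_\psi)|\nu\rangle$ and $\hat M_B=\sum_\mu|\mu\rangle\langle\phi_\mu|$ are bounded by (\ref{eq:norms}) and (\ref{eq:UVh}), so they are valid filters after rescaling. They map $|\Xi_{kl}\rangle$ to $\sum_{\nu,\mu}(t_{kl})_{\nu\mu}|\nu,\mu\rangle$. By (\ref{eq:decomp}) and (\ref{eq:t}), the normalized output tends to $d^{-1/2}\sum_\mu|\mu,\mu\rangle$ as $K\to\infty$.
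\end{proof}

This is quasi-distillation in the sense of Ref.~\cite{horo99}. In finite dimension it is impossible for states of full rank \cite{regula22}, whereas a TMST with $\Delta>0$ has full rank. There is no conflict: unlike those states, an entangled Gaussian state has no separable component \cite{shch26}.

\subsection{EPR steering}

Proposition~\ref{prop:distill} does not yet prove steering. Bob is not trusted, and he could use the rare success of his filter to select hidden states. The usual remedy is to give him more settings than the inverse of his success probability \cite{bennet12,skr15}. Here that probability may be exponentially small in the photon number $n$, at a rate that worsens with the loss. We thus need more than exponentially many settings, no two of which can be served by the same hidden state.

Vectors of the register are too few for this purpose. We will label the settings by \emph{matrices}, and use a second code of fixed size to certify that they have full rank.

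\begin{thm}\label{thm:TMST}
A TMST with $-I_3>\kappa_0\Delta$ is EPR-steerable in both directions. A finite number of two-outcome projective measurements suffices.
\end{thm}
\begin{proof}
The hypothesis is symmetric, so we consider steering from $B$ to $A$. Define $\gamma$ by
\[
e^\gamma=81\,e^{1/\lambda^2}\max\{1,\lambda/z\}^2 .
\]
It depends only on the state. Fix $h$ so large that $m=4^h/2$ satisfies
\begin{equation}\label{eq:h}
m^2\log2>12^h\gamma .
\end{equation}

\emph{The inner code.} For an $m\times m$ matrix $M$, let
\[
\chi(M)=\frac{\Tr M}m,\qquad w(M)=|\chi(M)|^2-4\,\|M-\chi(M)\Id\|_{\rm HS}^2 ,
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. If $w(M)>0$, then $\chi(M)\neq0$ and all singular values of $M$ exceed $|\chi(M)|/2$.

Take the objects (\ref{eq:inner}) at a size $K'$, and keep only the indices $\alpha,\beta\le m$. Since $w$ is a Hermitian form with $w(\Id)=1$, Ineq.~(\ref{eq:t}) lets us fix $K'$ so that
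\begin{equation}\label{eq:w}
\sum_{k,l}w(t_{kl})\ge\frac34 .
\end{equation}
From now on $f_\alpha$, $\eta_\beta$ and $t_{kl}$ are fixed, and $\sum_{k,l}\|t_{kl}\|_{\rm HS}<\infty$.

Let $K\ge12^hK'$. We write $\poly$ for any bound $CK^C$ in which $C$ depends only on the state, $h$ and $K'$. In particular $f_\alpha\in\Pol_K$, $\|f_\alpha\|_K\le\poly$ and $|\eta_\beta(g)|\le\poly\|g\|_K$.

\emph{The measurements.} Let $\mathbf U_\mu,\mathbf V_\nu$ now be the maps of Proposition~\ref{prop:code} at size $K$, with $\mu,\nu=1,\dots,2m$ and $n=12^hK$. Put $\varepsilon=4\cdot2^{-K/2}$. Let $\mathcal Z$ be the set of $m\times m$ matrices whose entries have real and imaginary parts in $\varepsilon\mathbb Z\cap[0,1]$. Then
\begin{equation}\label{eq:count}
|\mathcal Z|\ge\varepsilon^{-2m^2}=2^{(K-4)m^2}.
\end{equation}
For $Z\in\mathcal Z$, let $[\Id|Z]$ be the $m\times2m$ matrix with blocks $\Id$ and $Z$, and define
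\[
f_Z=\sum_{\alpha,\mu}[\Id|Z]_{\alpha\mu}\,\mathbf U_\mu f_\alpha\ \in\Pol_n .
\]
In setting $Z$, Bob measures the projector onto the vector $\phi_Z$ represented by $f_Z$.

On Alice's side, define the $m\times2m$ matrix $\Psi(g)=[\Psi_1(g)|\Psi_2(g)]$ by $\Psi(g)_{\beta\nu}=\eta_\beta(\mathbf V_\nu g)$. Consider the Hermitian form
\begin{equation}
F_Z(g)=w\big(\Psi_1(g)\big)-2^K\,\|\Psi_2(g)-\Psi_1(g)Z\|_{\rm HS}^2 .
\end{equation}
It defines a bounded observable $\hat F_Z$ of finite rank. We evaluate
\[
\mathcal S=\sum_{Z\in\mathcal Z}\frac{\Tr[\rrho_{AB}(\hat F_Z\otimes|\phi_Z\rangle\langle\phi_Z|)]}{\|\phi_Z\|^2}
\]
in two ways.

\emph{The quantum value.} By (\ref{eq:code}),
\[
\Psi(T_{kl}f_Z)=t_{kl}\,[\Id|Z]+E_{kl},\qquad\sum_{k,l}\|E_{kl}\|_{\rm HS}\le\poly\,2^{-K},
\]
uniformly in $Z$. The term $t_{kl}[\Id|Z]$ cancels exactly in $\Psi_2-\Psi_1Z$. Together with (\ref{eq:w}), this gives
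\[
\sum_{k,l}F_Z(T_{kl}f_Z)\ge\frac34-\poly\,2^{-K}\ge\frac12
\]
for large $K$. In particular $\phi_Z\ne0$. By (\ref{eq:norms}) and (\ref{eq:UVh}), $\|\phi_Z\|\le\poly\,3^n\max\{1,\lambda/z\}^n$. Equation~(\ref{eq:cond}) then yields
\begin{equation}\label{eq:Sq}
\mathcal S\ge\frac{|\mathcal Z|}{\poly\,9^n\max\{1,\lambda/z\}^{2n}} .
\end{equation}

\emph{The LHS bound.} We claim that, for each $g$, at most one $Z\in\mathcal Z$ has $F_Z(g)>0$. Suppose that both $Z$ and $Z'$ do, and write $\chi=\chi(\Psi_1)$. Then $w(\Psi_1)>0$, and both $\|\Psi_2-\Psi_1Z\|_{\rm HS}$ and $\|\Psi_2-\Psi_1Z'\|_{\rm HS}$ are less than $2^{-K/2}|\chi|$. Hence
\[
\frac{|\chi|}2\,\|Z-Z'\|_{\rm HS}\le\|\Psi_1(Z-Z')\|_{\rm HS}<2\cdot2^{-K/2}|\chi| .
\]
Thus $\|Z-Z'\|_{\rm HS}<\varepsilon$, which forces $Z=Z'$.

Suppose now that a model (\ref{eq:LHS}) exists. Decompose the hidden states into pure states, and recall that the response probabilities lie in $[0,1]$. Using the claim, and then (\ref{eq:norms}) and (\ref{eq:UVh}), we get
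\begin{equation}\label{eq:Sl}
\mathcal S\le\sup_{\|\psi\|=1}\sum_Z\max\{F_Z(g_\psi),0\}\le\sup_{\|\psi\|=1}\big|\chi(\Psi_1(g_\psi))\big|^2\le\poly\,9^ne^{n/\lambda^2}.
\end{equation}
Inequalities (\ref{eq:count}), (\ref{eq:Sq}) and (\ref{eq:Sl}) imply
\[
2^{(K-4)m^2}\le\poly\,e^{12^h\gamma K}.
\]
For large $K$ this contradicts (\ref{eq:h}).
\end{proof}

\section{Application to TWB states in a thermal channel}\label{sec:noisy}

Consider the propagation model of Ref.~\cite{FOP}. Mode $A$ of a TWB with $N_s>0$ photons per mode spends a time $t$ in a bath with damping rate $\Gamma$ and $N_{th}>0$ thermal photons. With transmissivity $\tau=e^{-\Gamma t}$, the result is the TMST with
\[
a=\tfrac12+\tau N_s+(1-\tau)N_{th},\qquad b=\tfrac12+N_s,\qquad c^2=\tau N_s(1+N_s).
\]
It is entangled until $t_{\rm ent}=\Gamma^{-1}\log(1+1/N_{th})$. Gaussian nonclassical steering of mode $A$ stops strictly earlier \cite{FOP}. By Proposition~\ref{prop:NS}, photon counting makes it last exactly until $t_{\rm ent}$.

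For EPR steering, the difficult direction is the one in which the travelling mode is measured. Gaussian measurements then need $b-c^2/a<\frac12$, that is, $\tau>\frac12+(1-\tau)N_{th}$. They fail after a time $\Gamma^{-1}\log2$, however cold the bath. Likewise, any $k$ measurements fail once $\tau\le1/k$, even at zero temperature \cite{mehb24}.

\begin{propos}\label{prop:time}
The propagated TWB is EPR-steerable in both directions whenever
\begin{equation}
t\le t_{\rm ent}-\frac{56}\Gamma .
\end{equation}
Moreover, for $0<\tau<1$, the supremum $N^*(\tau)$ of the values of $N_{th}$ that allow EPR steering from $A$ to $B$ satisfies
\begin{equation}\label{eq:Nstar}
10^{-24}\,\tau\ \le\ N^*(\tau)\ \le\ \frac\tau{1-\tau}.
\end{equation}
\end{propos}
\begin{proof}
At $t=0$ we have $\Delta=0$ and Theorem~\ref{thm:TMST} applies. For $t>0$, Eq.~(\ref{eq:invar}) gives
\[
\frac{-I_3}\Delta=\frac\tau{(1-\tau)^2N_{th}(1+N_{th})}=\frac{\sinh^2(\Gamma t_{\rm ent}/2)}{\sinh^2(\Gamma t/2)} .
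\]
For $t\le t_{\rm ent}$ this is at least $e^{\Gamma(t_{\rm ent}-t)}$, and $e^{56}>\kappa_0$. If $N_{th}\le\tau/\kappa_0$, the ratio exceeds $\kappa_0$ because $(1-\tau)^2(1+\tau)<1$. Theorem~\ref{thm:TMST} applies in both cases. The upper bound in (\ref{eq:Nstar}) is the separability threshold.
\end{proof}

As $N_{th}\to0$, the ratio between the lifetimes of two-way EPR steering and of entanglement therefore tends to one. With Gaussian measurements it tends to zero.

\section{Steering with generic Gaussian states}\label{sec:generic}

Condition (\ref{eq:hyp}) involves only symplectic invariants. To extend it beyond TMSTs, we use the following state--channel duality \cite{kiuk17}. Suppose that $\rrho_{AB}$ is obtained by sending mode $B$ of an entangled TWB through a channel $\mathcal E$. Then the conditional states of a finite family of measurements have an LHS model if and only if the measurements $\{\mathcal E^*(\hat E_{o|x})\}_o$ are jointly measurable. In particular, unitaries placed before or after $\mathcal E$ do not affect whether some finite family reveals steering.

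\begin{thm}\label{thm:general}
Every two-mode Gaussian state with
\begin{equation}
-\det\mathbf C\ >\ 10^{24}\,\det\Big(\ssigma+\frac i2\OOmega\Big)
\end{equation}
is EPR-steerable in both directions. The same inequality with $1$ in place of $10^{24}$ is necessary for EPR steering in either direction.
\end{thm}
\begin{proof}
Necessity follows from Eq.~(\ref{eq:simon}). For sufficiency, by symmetry we consider steering from $B$ to $A$. A local Gaussian unitary gives $\mathbf A=a\Id_2$, and $a>\frac12$ because the state is correlated. Define
\[
c_0=\sqrt{a^2-\tfrac14},\qquad X=\frac{\mathbf C^T\sigma_z}{c_0},\qquad Y=\mathbf B-aXX^T,\qquad\tau=\det X=\frac{-I_3}{c_0^2}>0 .
\]
From $\sigma_z\oomega\sigma_z=-\oomega$ and $X\oomega X^T=\tau\oomega$ we obtain
\begin{equation}\label{eq:schur}
\mathbf B-\mathbf C^T\Big(\mathbf A+\frac i2\oomega\Big)^{-1}\mathbf C=Y-\frac i2\tau\oomega .
\end{equation}
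The UR thus read $Y+\frac i2(1-\tau)\oomega\ge0$. This is the condition for $\mathbf M\mapsto X\mathbf MX^T+Y$ to be the action on CMs of a Gaussian channel $\mathcal E$. Our state results from applying $\mathcal E$ to mode $B$ of the TWB with local variance $a$, and $\Delta=c_0^2[\det Y-(1-\tau)^2/4]$.

If $\det Y=0$, the matrix (\ref{eq:schur}) has negative determinant, so Gaussian measurements already reveal steering. Otherwise we can write $Y=ySS^T$ and $X=\sqrt\tau\,SS'$, with $y=\sqrt{\det Y}$ and $S,S'$ symplectic. Then $\mathcal E$ differs only by input and output unitaries from the channel with matrices $\sqrt\tau\,\Id_2$ and $y\Id_2$. Applied to the same TWB, the latter channel produces a TMST with the same $I_3$ and $\Delta$. Theorem~\ref{thm:TMST} and the duality conclude the proof.
\end{proof}

For nonclassical steering we can give an exact answer, for any number of modes on either side. The proof carries over to the P-function the conditional Wigner function argument of Refs.~\cite{wpt20,wals23}.

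\begin{propos}\label{prop:depth}
For any bipartite Gaussian state, the supremum over Bob's effects of the nonclassical depth of Alice's conditional state is
\begin{equation}\label{eq:depth}
\mathfrak T_{\max}=\min\Big\{t\ge0:\ \ssigma+\big(t-\tfrac12\big)\Id_A\oplus\tfrac i2\OOmega_B\ \ge0\Big\}.
\end{equation}
In particular, the state is nonclassically steerable from $B$ to $A$ if and only if this matrix inequality fails at $t=0$. It fails for every entangled Gaussian state.
\end{propos}
\begin{proof}
The set in (\ref{eq:depth}) is closed, and it contains $t=1$ by the UR. Call its minimum $t_*$. Let $\mathbf A_t=\mathbf A+(t-\frac12)\Id$, let $\ssigma_t$ be $\ssigma$ with $\mathbf A$ replaced by $\mathbf A_t$, and let $\mathbf B_t=\mathbf B-\mathbf C^T\mathbf A_t^{-1}\mathbf C$, with a pseudoinverse if needed.

At $t=t_*$, taking Schur complements shows that $\mathbf B_t$ obeys the UR and that
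\[
\ssigma+t\,\Id_A\oplus0_B\ \ge\ \tfrac12\Id_A\oplus\mathbf B_t .
\]
After noise $t_*$ is added to Alice's modes, the state is therefore a mixture of products of coherent states of $A$ with Gaussian states of $B$. This noise commutes with Bob's measurement, so $\mathfrak T_{\max}\le t_*$. If $t_*=0$, the same decomposition shows that the state is separable.

Now let $0\le t<t_*$. If $\ssigma_t$ is not positive semidefinite, there are a normalized quadrature $\hat x_A$ and a real combination $\hat y_B$ of Bob's quadratures such that $\hat x_A+\hat y_B$ has variance below $\frac12-t$. Let Bob measure $\hat y_B$ with sufficiently narrow bins. For some bin, the conditional variance of $\hat x_A$ is below $\frac12-t$, so the depth exceeds $t$.

If $\ssigma_t\ge0$, increase $t$ slightly while keeping $t<t_*$. Since $\mathbf B>0$, this makes $\ssigma_t$ positive definite. Then $\mathbf B_t$ is positive definite and violates the UR, so it has a symplectic eigenvalue $\nu<\frac12$. Let Bob detect exactly one photon in the corresponding Williamson mode. After noise $t$, Alice's P-function is proportional to the integral, over Bob's variables, of the Gaussian of covariance $\ssigma_t$ against the Wigner function of the effect. At Alice's origin, Bob's variables have conditional covariance $\mathbf B_t$. The P-function there is thus a positive multiple of $(\nu-\frac12)/(\nu+\frac12)^2$, which is the one-photon probability of a thermal state continued to variance $\nu$. This is negative, so the depth again exceeds $t$. Letting $t\to t_*$ completes the proof.
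\end{proof}

When $\mathbf B+\frac i2\OOmega_B$ is invertible, Eq.~(\ref{eq:depth}) becomes
\begin{equation}
\mathfrak T_{\max}=\max\Big\{0,\ \tfrac12-\lambda_{\min}\big[\mathbf A-\mathbf C\big(\mathbf B+\tfrac i2\OOmega_B\big)^{-1}\mathbf C^T\big]\Big\},
\end{equation}
where $\lambda_{\min}$ denotes the least eigenvalue. The two-mode Gaussian optimum of Ref.~\cite{FOP} is the same expression without $\frac i2\OOmega_B$. For a TMST, the second entry of the maximum grows from $\frac12-a+c^2/b$ to $\frac12-a+c^2/(b-\frac12)$.

\section{Conclusions}

We have studied both notions of steering for Gaussian states without restricting the measurements. Nonclassical steering obeys an exact matrix criterion, and it is possible with every entangled Gaussian state. EPR steering of two modes is decided by Simon's criterion up to a universal factor. As a result, the thermal noise it tolerates at high loss has the same order as for entanglement, and the two lifetimes in a thermal channel differ by a bounded number of damping times.

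We have not determined the best factor. The value $10^{24}$ comes from crude estimates, and for moderately noisy states the criteria of Refs.~\cite{wise07,woll16,ji16,xiang17} remain the useful ones. It is still open whether the factor can be lowered to $1$. If so, the coincidence of nonclassical and EPR steering found for TMSTs in Ref.~\cite{FOP} would extend to arbitrary measurements. If not, some entangled Gaussian state would admit an LHS model for all measurements.

\appendix
\section{Estimates for the interpolation code}\label{apx}

Throughout, $R=\sqrt{12K}$ and $s=2R/3$, so that the nodes are $s_\mu=i^\mu s$.

\subsection{Norm of the encoding}

Let $\Pi(\zeta)=(\zeta^4-s^4)^{3K}$. The rational function $U_\mu f/\Pi$ vanishes at infinity. Its only possible pole is $s_\mu$, where it has the same principal part as $f/\Pi$. Hence, for $|\zeta|=R$,
\[
U_\mu f(\zeta)=\frac1{2\pi i}\oint_{|\xi-s_\mu|=s/3}\frac{\Pi(\zeta)}{\Pi(\xi)}\,\frac{f(\xi)}{\zeta-\xi}\,\mathrm d\xi .
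\]
The contour has radius $2R/9$ and lies in $|\xi|\le8R/9$, so $|\zeta-\xi|\ge R/9$. We have $|\zeta^4-s^4|\le\frac{97}{16}s^4$. Multiplying the distances from $\xi$ to the four nodes gives
\[
|\xi^4-s^4|\ge\tfrac13\big(\sqrt2-\tfrac13\big)^2\,\tfrac53\,s^4\ge0.649\,s^4 .
\]
Since $\deg f<K$, the maximum principle gives $|f(\xi)|\le(8\sqrt{12}/9)^K\|f\|_K\le3.08^K\|f\|_K$. Altogether,
\[
\|U_\mu f\|_{12K}\le2\Big[3.08\Big(\frac{97}{16\cdot0.649}\Big)^3\Big]^K\|f\|_K\le2\cdot2511^K\|f\|_K .
\]
For large $K$ this is at most $2520^K\|f\|_K$.

\subsection{Norm of the decoding}

The disc of radius $R/3$ around $s_\nu$ lies in $|\zeta|\le R$. By Cauchy's estimate, the $j$-th Taylor coefficient of $g$ at $s_\nu$ has modulus at most $(3/R)^j\|g\|_{12K}$. For $|\zeta|\le\sqrt K$ we have $3|\zeta-s_\nu|/R\le2+\sqrt3/2$. Therefore
\[
\|V_\nu g\|_K\le\sum_{j<2K}\Big(2+\frac{\sqrt3}2\Big)^j\|g\|_{12K}\le\Big(2+\frac{\sqrt3}2\Big)^{2K}\|g\|_{12K}\le8.3^K\|g\|_{12K}.
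\]

\subsection{Errors of high order}

For $g\in\Pol_n$, Bernstein's inequality on the circle of radius $\sqrt n$ gives $\|g'\|_n\le\sqrt n\,\|g\|_n$. Thus $\|\zeta^k\partial_\zeta^{\,l}g\|_n\le n^{(k+l)/2}\|g\|_n$. By the Cauchy--Schwarz inequality,
\[
\sum_{k+l=j}\frac1{\sqrt{k!\,l!}}\le\sqrt{\frac{(j+1)\,2^j}{j!}} .
\]
Using (\ref{eq:pq}), $n\le12K$, and $j!\ge(K/e)^j$ for $j>K$, we find
\[
\sum_{k+l>K}\|T_{kl}g\|_n\le\|g\|_n\sum_{j>K}\sqrt{j+1}\,\big(10^{-6}\sqrt{24e}\big)^j .
\]
Since $\sqrt{24e}<8.08$, Ineq.~(\ref{eq:tail}) follows for large $K$.

\end{document}
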